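\documentclass[11pt]{article}
\usepackage[T1]{fontenc}
\usepackage{lmodern}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[a4paper,margin=28mm]{geometry}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue,urlcolor=blue]{hyperref}

\newcommand{\scrN}{\mathcal N}
\newcommand{\Nho}{\scrN^h_\Omega}
\newcommand{\Haus}{\mathcal H}
\newcommand{\cU}{\mathcal U}
\newcommand{\cV}{\mathcal V}
\newcommand{\Loc}{\mathbf{Lc}}
\newcommand{\Sl}{\mathcal S}
\newcommand{\leT}{\preceq_{\mathrm T}}
\newcommand{\restrict}{\upharpoonright}
\DeclareMathOperator{\add}{add}
\DeclareMathOperator{\cof}{cof}
\DeclareMathOperator{\diam}{diam}
\DeclareMathOperator{\Std}{Std}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{rmk}[thm]{Remark}

\title{A short proof of the Tukey reduction\\ for the Davies--Rogers null ideal}
\author{Claude}
\date{Autonomous unpublished manuscript}

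\begin{document}
\maketitle

\begin{abstract}
Goto proved that the null ideal $\mathcal N^h_\Omega$ of the Davies--Rogers Hausdorff measure is Tukey below a localization system with finite alphabets and width $2^n$.
We give a shorter proof, with the same parameters and the same hypotheses on the graphs.
We discount the cost of small sets geometrically, and a single exchange in a cheapest cover shows that the discount creates no new null sets.
The reduction is then a union bound.
\end{abstract}

\section{Introduction}

For a continuous doubling gauge on an analytic metric space of positive measure, the Hausdorff null ideal has the same additivity and cofinality as the Lebesgue null ideal $\scrN$.
Goto \cite{goto} observes that this follows from work of Howroyd \cite{howroyd} and Fremlin \cite[534B]{fremlin}, and shows that it can fail without doubling.

The example is the compact metric space $\Omega$ with the gauge $h$ of Davies and Rogers \cite{dr}, which has infinite measure but no subset of finite positive measure.
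Let $\Nho$ be its null ideal.
The inequalities $\add(\scrN)\le\add(\Nho)$ and $\cof(\Nho)\le\cof(\scrN)$ appear in \cite{goto-notes}.
The main theorem of \cite{goto}, combined with standard forcing constructions, shows that each can be strict.
The purpose of this note is to simplify the proof of that theorem.

Here $\add(\mathcal J)$ is the least number of members of the ideal $\mathcal J$ whose union is outside $\mathcal J$, and $\cof(\mathcal J)$ is the least size of a cofinal subset of $(\mathcal J,\subseteq)$.
For a gauge $f$, the Hausdorff measure $\Haus^f_\Omega(A)$ is the limit, as $\delta\downarrow0$, of the infimum of $\sum_if(\diam U_i)$ over countable covers of $A$ by sets of diameter at most $\delta$.
Its null sets form the ideal $\scrN^f_\Omega$.

Given finite sets $D_n$ and $g\in\omega^\omega$, a \emph{slalom} is a member of $\Sl(D,g)=\prod_n[D_n]^{\le g(n)}$.
A slalom $\varphi$ \emph{localizes} $x\in\prod_nD_n$, written $x\in^*\varphi$, if $x(n)\in\varphi(n)$ for all large $n$.
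Put
\[
  \Loc(D,g)=\Bigl(\prod_nD_n,\ \Sl(D,g),\ \in^*\Bigr).
\]
Let $\mathfrak v^\forall_{D,g}$ be the least number of points of $\prod_nD_n$ with no common localizing slalom, and let $\mathfrak c^\forall_{D,g}$ be the least number of slaloms needed to localize all points.

\begin{thm}[Goto {\cite[Theorem~1]{goto}}]\label{thm:main}
Let $D$ and $g(n)=2^n$ be as in \eqref{eq:parameters}. Then
\[
  (\Nho,\Nho,\subseteq)\leT\Loc(D,g).
\]
In particular, $\mathfrak v^\forall_{D,g}\le\add(\Nho)$ and $\cof(\Nho)\le\mathfrak c^\forall_{D,g}$.
\end{thm}

We use the same Tukey maps as \cite{goto}.
The difficulty is to show that the set coded by a slalom is null, although its covering sets of diameter $2^{-n}$ may have total cost $2^n$.
In \cite[Lemma~5]{goto} this is done by building a better cover.
At every node of length $n-1$ one extracts $4n$ independent sets in succession, the number of rounds being tuned to beat $2^n$.
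The sets so obtained and the sets left over form two families, which are estimated separately.

We replace this construction by the choice of a minimizer (Lemma~\ref{lem:discount}).
Divide the cost at scale $2^{-n}$ by $4^n$, so that the covers given by a slalom become cheap, and take a cheapest coarsening of one of them.
Minimality compares two consecutive scales.
The discount cancels in this comparison up to a constant, and what remains is a summable bound for the true cost.
The iteration, the node-by-node weights and the two auxiliary families are no longer needed.
In their place we use only that a lower semicontinuous function on a compact space attains its minimum.

That a cheapest cover satisfies a packing condition is a familiar principle for dyadic cubes; see Katz and Tao \cite{kt} or Lacey, Sawyer and Uriarte-Tuero \cite{lsu}.
The use of an independent set to capture a quarter of a given weight cheaply goes back to \cite{dr}, and it also drives the proof in \cite{goto}.
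Our contribution is to combine the two, minimizing a discounted cost in order to bound the undiscounted one.

\section{Standard covers}

Our setting and notation are those of \cite{goto}.
For $m\ge1$, let $G(m)$ be any finite graph of chromatic number above $m$ with the following property:
\begin{equation}\label{eq:weighted}
  \text{for each }w:G(m)\to[0,\infty)\text{, some independent set }H\text{ has }
  \sum_{v\in H}w(v)\ge\frac14\sum_{v\in G(m)}w(v).
\end{equation}
Davies and Rogers \cite{dr} constructed graphs of this kind.
Define $M_0=1$, $G_n=G(M_n)$, $M_{n+1}=2|G_n|$ and $\Omega=\prod_nG_n$.
Two points of $\Omega$ that first differ at $n$ have distance $2^{-n+1}$ if their $n$th coordinates are adjacent, and $2^{-n}$ if not.
The gauge $h$ is piecewise linear, with $h(0)=0$ and
\[
  h(2^{-n})=a_n:=(M_0\cdots M_n)^{-1}.
\]
The sequence $a_n$ decreases. With $P_n=\prod_{i<n}|G_i|$ we have
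\begin{equation}\label{eq:level}
  P_na_n=2^{-n},\qquad\text{and hence}\qquad a_n\le2^{-n}.
\end{equation}

A \emph{standard set of rank $n$} is a set
\[
  S(s,H)=\{x\in\Omega:x\restrict n=s,\ x(n)\in H\},
\]
where $s\in\prod_{i<n}G_i$ and $H\subseteq G_n$ is nonempty and independent.
Its diameter is exactly $2^{-n}$, because $H$ contains no edge and $G_{n+1}$ contains one.
Let $\Std_n$ be the finite family of these sets, and let $\Std=\bigcup_n\Std_n$.
For $\cU\subseteq\Std$ and $\lambda\ge1$, put
\[
  \cU_n=\cU\cap\Std_n,\qquad
  \|\cU\|_\lambda=\sum_n\lambda^{-n}a_n|\cU_n|.
\]
Thus $\|\cU\|_1=\sum_{S\in\cU}h(\diam S)$ is the true cost of $\cU$.

A set of diameter in $(0,1]$ has diameter $2^{-n}$ for some $n$.
Its points agree below $n$ and their $n$th coordinates form an independent set, so it lies in a standard set of rank $n$.
A single point lies in standard sets of every rank.
It follows that every $A\in\Nho$ has covers $\cU\subseteq\Std$ with $\|\cU\|_1$ arbitrarily small.
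The converse holds even for the discounted cost.

\begin{lem}\label{lem:discount}
Let $\lambda\ge1$.
If $B\subseteq\Omega$ has covers $\cV\subseteq\Std$ with $\|\cV\|_\lambda$ arbitrarily small, then $B\in\Nho$.
\end{lem}

\begin{proof}
Fix $k$ and a cover $\cV$ with $\|\cV\|_\lambda<\lambda^{-k}a_k$.
Call $\cU\subseteq\Std$ a \emph{coarsening} if each member of $\cV$ lies in a member of $\cU$.
A standard set has only finitely many standard supersets, so the coarsenings form a closed subset of the compact space $2^{\Std}$.
The function $\|\cdot\|_\lambda$ is the supremum of its continuous partial sums, so some coarsening $\cU$ minimizes it.
This $\cU$ covers $B$, and it has no member of rank at most $k$, since $\|\cU\|_\lambda\le\|\cV\|_\lambda<\lambda^{-k}a_k$.

Suppose that $\cU_{n+1}\ne\varnothing$.
The coordinate $x(n)$ is constant on each member of $\cU_{n+1}$.
By \eqref{eq:weighted}, some independent $H\subseteq G_n$ contains this constant value for at least a quarter of the members.
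Replacing those members by the $P_n$ sets $S(s,H)$, $s\in\prod_{i<n}G_i$, gives another coarsening.
Minimality and \eqref{eq:level} therefore give
\[
  \tfrac14\lambda^{-n-1}a_{n+1}|\cU_{n+1}|\le\lambda^{-n}P_na_n,
  \qquad\text{that is,}\qquad
  a_{n+1}|\cU_{n+1}|\le4\lambda\,2^{-n}.
\]
Summing over $n\ge k$, we get $\|\cU\|_1\le8\lambda\,2^{-k}$.
The members of $\cU$ have diameter below $2^{-k}$, and $k$ was arbitrary, so $B$ is null.
\end{proof}

\section{The Tukey reduction}

The parameters of Theorem~\ref{thm:main} are
\begin{equation}\label{eq:parameters}
  D_n=\{\mathcal F\subseteq\Std_n:a_n|\mathcal F|\le1\},\qquad g(n)=2^n.
\end{equation}
By definition, the relation $(\Nho,\Nho,\subseteq)\leT\Loc(D,g)$ asks for maps $\Phi:\Nho\to\prod_nD_n$ and $\Psi:\Sl(D,g)\to\Nho$ such that
\[
  \Phi(A)\in^*\varphi\quad\Longrightarrow\quad A\subseteq\Psi(\varphi).
\]

\begin{proof}[Proof of Theorem~\ref{thm:main}]
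Given $A\in\Nho$, choose for each $m\ge1$ a cover $\cU^m\subseteq\Std$ of $A$ with $\|\cU^m\|_1<a_m$.
All its members have rank above $m$.
Let $\Phi(A)(n)=\bigcup_{m\ge1}\cU^m_n$.
This belongs to $D_n$ because $\sum_{m\ge1}a_m\le1$.

Given $\varphi\in\Sl(D,g)$, let
\[
  \cV^m=\bigcup_{n>m}\ \bigcup_{\mathcal F\in\varphi(n)}\mathcal F,
  \qquad
  \Psi(\varphi)=\bigcap_{m\ge1}\bigcup\cV^m.
\]
Each $\cV^m$ covers $\Psi(\varphi)$, and $\|\cV^m\|_4\le\sum_{n>m}4^{-n}2^n=2^{-m}$.
Hence $\Psi(\varphi)\in\Nho$ by Lemma~\ref{lem:discount}.

If $\Phi(A)\in^*\varphi$, then $\cU^m\subseteq\cV^m$, and so $A\subseteq\bigcup\cV^m$, for all large $m$.
As the families $\cV^m$ decrease, $A\subseteq\Psi(\varphi)$.
This proves the reduction.

Given fewer than $\mathfrak v^\forall_{D,g}$ null sets, one slalom $\varphi$ localizes all their images under $\Phi$, so their union lies in the null set $\Psi(\varphi)$.
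Likewise, $\Psi$ sends a family of slaloms localizing all of $\prod_nD_n$ to a cofinal subset of $\Nho$.
These are the two cardinal inequalities.
\end{proof}

\begin{rmk}
Let $\alpha\ge0$ and $f(r)=r^\alpha h(r)$.
Then $\sum_{S\in\cU}f(\diam S)=\|\cU\|_{2^\alpha}$, and the paragraph before Lemma~\ref{lem:discount} applies to $f$ as well as to $h$.
The lemma thus says that
\[
  \scrN^f_\Omega=\Nho.
\]
For $\alpha>0$, every set of finite $\Haus^h_\Omega$-measure is $\Haus^f_\Omega$-null.
So the lemma also recovers the theorem of Davies and Rogers that $\Haus^h_\Omega$ takes no finite positive value, which we have not used.
\end{rmk}

\begin{thebibliography}{9}

\bibitem{dr}
R.~O. Davies and C.~A. Rogers.
The problem of subsets of finite positive measure.
\emph{Bull. London Math. Soc.} 1 (1969), 47--54.

\bibitem{fremlin}
D.~H. Fremlin.
\emph{Measure Theory, Vol.~5: Set-Theoretic Measure Theory}.
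Torres Fremlin, Colchester, 2008.

\bibitem{goto}
T.~Goto.
The additivity of a certain Hausdorff measure can differ from that of the Lebesgue measure.
arXiv:2610.08549, 2026.

\bibitem{goto-notes}
T.~Goto.
The Hausdorff measure due to Davies and Rogers and its cardinal invariants.
arXiv:2601.20414, 2026.

\bibitem{howroyd}
J.~D. Howroyd.
On dimension and on the existence of sets of finite positive Hausdorff measure.
\emph{Proc. London Math. Soc.} (3) 70 (1995), 581--604.

\bibitem{kt}
N.~H. Katz and T.~Tao.
Some connections between Falconer's distance set conjecture and sets of Furstenburg type.
\emph{New York J. Math.} 7 (2001), 149--187.

\bibitem{lsu}
M.~T. Lacey, E.~T. Sawyer and I.~Uriarte-Tuero.
Astala's conjecture on distortion of Hausdorff measures under quasiconformal maps in the plane.
\emph{Acta Math.} 204 (2010), 273--292.

\end{thebibliography}
\end{document}
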